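# Power Spectrum of Long Eigenlevel Sequences at Any Dyson Index: A Convergent Expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the power spectrum of eigenlevel displacements in the bulk of the circular β ensemble for every β > 0. It is real analytic at all nonzero frequencies. Its low-frequency expansion converges, and all its logarithms resum into one factor $\omega^{\omega^2/\pi^2\beta}$ whose amplitude is given explicitly. For β ≥ 1, and so for all three Dyson classes, the expansion converges at every frequency below the Nyquist frequency. At β = 2 this turns the known three-term asymptotics of the Painlevé V law into an exact formula, and we evaluate the next two orders. The proof replaces Painlevé equations by a linear Fuchsian equation with a residue of rank one.

---

*Introduction.*—Energy levels of a classically chaotic quantum system are expected to fluctuate like eigenvalues of a large random matrix [1]. The symmetry class enters through the Dyson index β = 1, 2 or 4. The three limiting spectra belong to one family of point processes, $\mathrm{Sine}_\beta$, defined for all β > 0 [2,3].

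The power spectrum of level displacements [4] tests this picture at short and long distances at once. It depends on the ordering of the levels and therefore involves correlation functions of every order. Its exact evaluation has so far rested on the determinantal or Pfaffian structure of the three classical cases. Even there, the answer is an oscillatory integral of a Painlevé function, whose expansion is known to a few terms only. Here we treat all β > 0 and sum the expansion.

*Power spectrum: Setting and previous results.*—Normalize $\mathrm{Sine}_\beta$ to density $1/2\pi$, and let $N(\lambda)$ be the number of its points in $(0,\lambda]$. Seen from a typical level, that is, under the Palm measure, the ordered points are $2\pi E_\ell$ with $E_0=0$. The spacings $s_\ell=E_{\ell+1}-E_\ell$ form a stationary sequence with mean one and covariances $I_k=\mathrm{cov}(s_0,s_k)$. The power spectrum of $M$ consecutive levels and its limit are

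$$S^{(M)}_\beta(\omega)=\frac1M\,\mathbb E\Big|\sum_{\ell=1}^M(E_\ell-\ell)e^{i\omega\ell}\Big|^2,\qquad S_\beta(\omega)=\lim_{M\to\infty}S_\beta^{(M)}(\omega).\tag{1}$$

Relaño *et al.* [4] observed the $1/\omega$ law, and Faleiro *et al.* [5] proposed an approximation based on the form factor. Riser, Osipov and Kanzieper [6] showed that this approximation is not exact. They expressed the β = 2 law through a fifth Painlevé transcendent and found, with $\nu=\omega/2\pi$,

$$S_2(\omega)=\frac1{4\pi^2\nu}+\frac{\nu\log\nu}{2\pi^2}+\frac\nu{12}+O(\nu^2\log\nu).\tag{2}$$

Riser and Kanzieper [7] recast that law as

$$4\sin^2(\omega/2)\,S_\beta(\omega)=\frac1\pi\,\mathrm{Re}\int_0^\infty\mathbb E\,e^{i\omega N(\lambda)}\,d\lambda\qquad(\beta=2).\tag{3}$$

Its consequences for the $I_k$ were developed in Ref. [8]. Forrester and Witte [9] extended Eq. (3) to β = 1, 4 and found the low-frequency terms $1/\pi\beta\omega$ and $\omega\log\omega/\pi^3\beta^2$.

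References [6,7,9] use the whole spectrum of a finite matrix, whereas in Eq. (1) the matrix size tends to infinity first. We shall obtain Eq. (3), as an Abel integral, for every β. The two definitions therefore give the same law for β = 1, 2, 4.

For general β, recent work gives the leading Fisher–Hartwig asymptotics of the counting function [10,11] and precise information on the pair correlation [12,13]. We know of no result on the convergence of the low-frequency expansion, even at β = 2.

*Power spectrum to all orders.*—Throughout, we write

$$\kappa=\frac2\beta,\qquad \nu=\frac{\omega}{2\pi},\qquad\gamma=2\kappa\nu^2,\qquad x_n=\nu+n,\qquad r_\beta=\min\Big(1,\frac\beta2\Big),$$

and $(\Delta y)_n=y_{n+1}+y_{n-1}-2y_n$. Starting from $v_{0,n}=\delta_{n,0}$, define polynomials $v_{m,n}(\nu)$ by

$$\begin{aligned}n\,v_{m+1,n}&=-(\gamma+m)v_{m,n}-\kappa\,\Delta(x^2v_m)_n&&(n\ne0),\\ m\,v_{m,0}&=-\kappa\,(x_1^2v_{m,1}+x_{-1}^2v_{m,-1})&&(m\ge1).\end{aligned}\tag{4}$$

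The second line says that the first also holds at $n=0$. Since $v_{m,n}=0$ for $|n|>m$, the sums $c_m=\sum_nv_{m,n}$ are polynomials. By induction, $c_m(-\nu)=(-1)^mc_m(\nu)$, and $\nu^2$ divides $c_m$ for $m\ge1$. The first ones are

$$c_0=1,\qquad c_1=4\kappa^2\nu^3,\qquad c_2=2\kappa(1-\kappa)^2\nu^2+10\kappa^3\nu^4+8\kappa^4\nu^6.\tag{5}$$

At β = 2 these are the coefficients of the Fisher–Hartwig series of the sine-kernel determinant [14]. We also need the even entire function

$$C_\beta(\nu)=\lim_{K\to\infty}K^{\gamma}\prod_{k=0}^{K-1}\frac{\Gamma(1+k\beta/2)^4}{\Gamma(1+k\beta/2+\nu)^2\,\Gamma(1+k\beta/2-\nu)^2}.\tag{6}$$

Finally, the finite part $\mathrm{fp}[\varphi]$ is the constant term of $\int_0^\infty e^{-q\lambda}\varphi(\lambda)\,d\lambda$ in its expansion in powers of $q$ and $\log q$ as $q\downarrow0$.

Our *main result* is the following. For every β > 0, the limit (1) exists and is real analytic on $0<\omega<2\pi$. For $0<\nu<r_\beta$,

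$$\boxed{\;4\sin^2(\pi\nu)\,S_\beta(\omega)=\frac{C_\beta(\nu)\,A_\beta(\nu)\,\nu^{\gamma-1}+B_\beta(\nu)}{2\cos(\pi\gamma/2)}\;}\tag{7}$$

where $A_\beta$ and $B_\beta$ are even and holomorphic in the strip $|\mathrm{Re}\,\nu|<r_\beta$. The first is given by

$$A_\beta(\nu)=\sum_{m=0}^\infty\frac{c_m(\nu)\,\nu^m}{\Gamma(\gamma+m)},\qquad|\nu|<r_\beta.\tag{8}$$

The second is determined by the Taylor series

$$\frac{B_\beta(\nu)}{2\cos(\pi\gamma/2)}=\sum_{j\ge1}b_j\nu^{2j},\qquad b_j=\frac{(-1)^j}{\pi\,(2j)!}\,\mathrm{fp}\big[\mathbb E(2\pi N)^{2j}\big].\tag{9}$$

All logarithms come from the factor $\nu^\gamma$, so the finite recursion (4) and the product (6) give every nonanalytic term. The expansion of $S_\beta$ in the monomials $\nu^n\log^l\nu$ converges absolutely for $0<\nu<\min(r_\beta,\sqrt\beta/2)$. This range covers $0<\omega<\pi$ when β ≥ 1, and includes the Nyquist frequency $\omega=\pi$ when β > 1.

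Write $W_\beta=4\sin^2(\pi\nu)S_\beta$. For every β > 0 the expansion begins

$$W_\beta=\kappa\nu+\kappa(1-\kappa)\nu^2+\kappa\nu^3\big(2\kappa\log\nu+1+\kappa^2-2\kappa d_\beta\big)+O(\nu^4).\tag{10}$$

Here $d_\beta=\sum_{k\ge0}\big[\tfrac\beta2\psi'(1+k\beta/2)-\tfrac1{k+1}\big]$, and $\psi'$ is the trigamma function. In particular, between the two terms found in Ref. [9], $S_\beta$ contains the constant $(\beta-2)/2\pi^2\beta^2$. For β = 2 we go two orders beyond Eq. (2):

$$W_2=\nu+2\nu^3\log\nu-\frac83\nu^4+\nu^5\Big(2\log^2\nu+\frac{10}3+\frac{\pi^2}6-\zeta(3)\Big)+O(\nu^6).\tag{11}$$

The derivation gives two further formulas. The first determines the spacing covariances up to an error of arbitrarily fast exponential decay. For each $Y>0$, as $k\to\infty$,

$$I_k=\int_0^Ye^{-2\pi ky}\,C_\beta(iy)A_\beta(iy)\,y^{-1-2\kappa y^2}\,dy+O(e^{-2\pi kY}).\tag{12}$$

Its leading term is Dyson's $-1/\beta\pi^2k^2$, discussed in Ref. [8].

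The second holds for all β > 0 and all $0<\nu<1$. Let $X_t$ be the stationary random walk on $\nu+\mathbb Z$ that jumps from $x$ to each neighbor at rate $\kappa x^2$. Then

$$W_\beta(\omega)=\text{the probability density at }0\text{ of }\;Z=\int_0^\infty e^{-t}X_t\,dt.\tag{13}$$

*Derivation: A linear system.*—We use three known facts about $\mathrm{Sine}_\beta$. Put $\sigma(\theta)=2-2\cos\theta$.

(a) For each λ, $N(\lambda)$ has the law of $\lfloor(\alpha(\lambda)+U)/2\pi\rfloor$. Here $U$ is uniform on $[0,2\pi)$ and independent of the diffusion

$$d\alpha=d\lambda+\sqrt{2\kappa\sigma(\alpha)/\lambda}\;d\mathsf B,\qquad\alpha(0+)=0,\qquad\mathbb E\alpha(\lambda)=\lambda,$$

driven by a Brownian motion $\mathsf B$. See Ref. [2], or Sec. 2.1 of Ref. [12].

(b) One has $\mathbb P(N(\lambda)\ge k)\le2(\lambda/2\pi)^k$, and $\mathbb P(N(\lambda)=0)$ has Gaussian decay in λ [3].

(c) For purely imaginary ν,

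$$e^{-i\nu\lambda}\,\mathbb E\,e^{2\pi i\nu N(\lambda)}\sim C_\beta(\nu)\,\lambda^{-\gamma}\qquad(\lambda\to\infty).\tag{14}$$

This is Theorem 7.1 and Sec. 8.3 of Ref. [11]. The constant comes from the circular Fisher–Hartwig formula, conjectured in Ref. [15] and proved in Ref. [10]. We use (c) only to identify one amplitude.

The origin falls uniformly inside a size-biased spacing (the Palm inversion formula). Hence, for $|z|<1$,

$$H(z):=\int_0^\infty\mathbb E\,z^{N(\lambda)}\frac{d\lambda}{2\pi}=\frac{\mathbb Es_0^2}2+\sum_{k\ge1}z^k\,\mathbb Es_0s_k=\frac{1+z}{2(1-z)}+\frac{I_0}2+\sum_{k\ge1}I_kz^k.\tag{15}$$

The case $z=0$, together with (b), shows that $\mathbb Es_0^2<\infty$. We shall continue $H$ analytically by means of

$$G(p,\nu)=\int_0^\infty e^{-(p+i\nu)\lambda}\,\mathbb E\,e^{2\pi i\nu N(\lambda)}\,d\lambda,\qquad 2\pi H(e^{2\pi i\nu})=G(-i\nu,\nu)\quad(\mathrm{Im}\,\nu>0).\tag{16}$$

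We first bound exponential moments. Given $y>0$, facts (a) and (b) bound $\mathbb Ee^{y\alpha(\lambda)}$ on some interval $(0,\lambda_0]$. Beyond $\lambda_0$, the process $\exp[y\alpha-(y+4\kappa y^2/\lambda_0)\lambda]$ is a positive local supermartingale. Also, α is bounded below. Consequently the functions

$$u_n(\lambda)=e^{-i\nu\lambda}\,\mathbb E\,e^{ix_n\alpha(\lambda)}$$

are entire in ν and grow at most exponentially in λ, uniformly in $n$ and locally uniformly in ν. Itô's formula gives

$$\lambda u_n'=in\lambda u_n+\kappa x_n^2(\Delta u)_n.\tag{17}$$

At $\nu=0$ this is the system used for the pair correlation in Ref. [12]; see also Ref. [13].

Averaging $e^{2\pi i\nu N}$ over $U$ gives the piecewise linear interpolation of $k\mapsto e^{2\pi i\nu k}$, evaluated at $\alpha/2\pi$. After multiplication by $e^{-i\nu\alpha}$ this is periodic in α, and its Fourier series yields

$$e^{-i\nu\lambda}\,\mathbb E\,e^{2\pi i\nu N(\lambda)}=\sum_nw_nu_n(\lambda),\qquad w_n=\frac{\sin^2\pi\nu}{\pi^2x_n^2}.\tag{18}$$

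For large $\mathrm{Re}\,p$, set $h_n=(p-in)w_n\int_0^\infty e^{-p\lambda}u_n\,d\lambda$. Then $h_n=O(1/|n|)$, and Eqs. (17) and (18) become

$$\partial_ph_n=-\kappa\,\Delta\Big(\frac{x_n^2h_n}{p-in}\Big),\qquad G=\sum_n\frac{h_n}{p-in}.\tag{19}$$

For finite systems, this passage from an irregular to a Fuchsian equation is classical [16]. Here the coefficients are unbounded in $n$, so the classical theory does not apply directly. The next step removes the unbounded part.

*Fuchsian representation.*—Consider $h(p,\theta)=\sum_nh_ne^{in\theta}$, which is holomorphic in $(p,\nu)$ with values in $L^2(0,2\pi)$. The operator $-\Delta$ becomes multiplication by $\sigma(\theta)$. Since

$$\frac{x_n^2}{p-in}=in+p+2i\nu-\frac{(p+i\nu)^2}{p-in},$$

Eq. (19) says that, in the sense of distributions,

$$(\partial_p-\kappa\sigma\partial_\theta)h=\kappa\sigma\big[(p+2i\nu)h-(p+i\nu)^2(p-\partial_\theta)^{-1}h\big].\tag{20}$$

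The periodic resolvent $(p-\partial_\theta)^{-1}$ has kernel $e^{p(\theta-\theta')}[(e^{2\pi p}-1)^{-1}+\mathbf 1_{\theta'>\theta}]$.

The characteristics of Eq. (20) are elementary. Fix a real number $b$. For real $r$, and $p$ in the strip $\Sigma_b=\{|\mathrm{Im}\,p-b|<\beta/4\}$, put

$$\theta_p(r)=\pi-2\arctan\big(r+2\kappa(p-ib)\big),\qquad\sigma_p(r)=\sigma(\theta_p(r))=\frac4{1+(r+2\kappa(p-ib))^2}.$$

Then $\partial_p\theta_p=-\kappa\sigma_p$ and $\partial_r\theta_p=-\sigma_p/2$. On the line $\mathrm{Im}\,p=b$, the map $\theta_p$ is a diffeomorphism from $\mathbb R$ to $(0,2\pi)$. On this line, for large $\mathrm{Re}\,p$, the function $\eta(p)=h(p,\theta_p(\cdot))$ is continuous with values in $\mathcal X=L^1(\mathbb R,dr/(1+r^2))$. Changing variables in Eq. (20) gives

$$\partial_p\eta=T\eta:=\kappa\sigma_p\big[(p+2i\nu)\eta-(p+i\nu)^2\mathcal R_p\eta\big],\qquad G=\ell_p\eta,\tag{21}$$

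where

$$\mathcal R_p\eta(r)=\frac12\int_{\mathbb R}e^{p(\theta_p(r)-\theta_p(r'))}\Big[\frac1{e^{2\pi p}-1}+\mathbf 1_{r'<r}\Big]\sigma_p(r')\eta(r')\,dr',$$

$$\ell_p\eta=\frac1{2(1-e^{-2\pi p})}\int_{\mathbb R}e^{-p\theta_p}\,\sigma_p\,\eta\,dr .$$

These formulas make sense on the whole strip. Indeed, $\theta_p$ and $(1+r^2)\sigma_p$ are holomorphic in $p\in\Sigma_b$ and bounded in $r$, locally uniformly in $p$. Thus $T$ is a *bounded* operator on $\mathcal X$ and $\ell_p$ is a bounded functional. Both are holomorphic on $\Sigma_b\times\mathbb C$, apart from simple poles at $p\in i\mathbb Z$. Direct integration gives, throughout the strip,

$$\mathcal R_p\,e^{in\theta_p}=\frac{e^{in\theta_p}}{p-in},\qquad\ell_p\,e^{in\theta_p}=\frac1{p-in}.\tag{22}$$

A continuous distributional solution of Eq. (21) is a strong solution. By the theory of linear equations in a Banach space, η continues along every path in $\Sigma_b\setminus i\mathbb Z$ and is entire in ν. The continuations of $G$ obtained from different $b$ agree for large $\mathrm{Re}\,p$. They therefore define a holomorphic function on $\Omega\times\mathbb C$, where Ω is the plane with the half-lines $in+(-\infty,0]$, $n\in\mathbb Z$, removed.

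Now $-i\nu\in\Omega$ precisely when $e^{2\pi i\nu}\notin[1,\infty)$. By Eq. (16), *the function $H$ is holomorphic on $\mathbb C\setminus[1,\infty)$*. It also continues across $(1,\infty)$ from either side.

*Analysis of the singular point.*—We now prove that

$$\sin(\pi\gamma)\,G(p,\nu)=\pi C_\beta(\nu)\,p^{\gamma-1}\Psi(p,\nu)+R(p,\nu),\qquad\Psi=\sum_{m\ge0}\frac{c_m(\nu)(ip)^m}{\Gamma(\gamma+m)},\tag{23}$$

where Ψ and $R$ extend holomorphically to $\{|\mathrm{Im}\,p|<r_\beta\}\times\mathbb C$.

Take $|b|<\beta/4$ and let $D_b=\Sigma_b\cap\{|\mathrm{Im}\,p|<1\}$. Each $D_b$ is a strip whose only point in $i\mathbb Z$ is $0$. The union of these strips is $\{|\mathrm{Im}\,p|<r_\beta\}$. Since Eq. (23) does not involve $b$, it suffices to work in one $D_b$. There Eq. (21) reads

$$p\,\partial_p\eta=\big(\gamma\Pi+pV(p,\nu)\big)\eta,\qquad\Pi\eta=\frac{\sigma_0}{8\pi}\int_{\mathbb R}\sigma_0\,\eta\,dr,\tag{24}$$

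with $V=\sum_jV_jp^j$ holomorphic. A shift of contour gives $\int\sigma_0^2\,dr=8\pi$, so Π is a projection of rank one.

(i) *The singular solution.* By Eq. (4), the series

$$h_n=(p-in)\,p^{\gamma-1}\sum_{m\ge0}\frac{v_{m,n}(ip)^m}{\Gamma(\gamma+m)}$$

solves Eq. (19) formally. It starts at order $p^\gamma$, and each order involves finitely many $n$. By Eq. (22), the series $\phi=\sum_nh_ne^{in\theta_p}=p^\gamma\sum_{j\ge0}\phi_jp^j$ solves Eq. (24) formally, and $\ell_p\phi=p^{\gamma-1}\Psi$.

The coefficients $\phi_j\in\mathcal X$ are entire in ν and obey

$$(j+\gamma-\gamma\Pi)\phi_j=\sum_{k<j}V_{j-1-k}\phi_k .$$

For ν in a compact set and all large $j$, the operator on the left has an inverse of norm at most $2/j$. Cauchy's bounds on the $V_j$ then bound $\|\phi_j\|$ geometrically. Hence φ converges near $p=0$, locally uniformly in ν. The differential equation continues $p^{-\gamma}\phi$ to all of $D_b$, which proves the assertion about Ψ.

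(ii) *The remaining solutions.* Suppose $\gamma\notin\mathbb Z$. Look for a fundamental solution $Q(p)(1-\Pi+p^\gamma\Pi)$ with $Q=\sum_jQ_jp^j$ and $Q_0=1$. This requires

$$jQ_j-\gamma[\Pi,Q_j]=\sum_{k<j}V_{j-1-k}Q_k .$$

On the four blocks defined by Π, the left side is multiplication by $j$, $j$, $j-\gamma$ and $j+\gamma$. The recursion is therefore solvable, and $Q$ converges by the same estimate.

Every solution is thus a multiple of φ plus a holomorphic solution $Q(p)\eta_0$ with $\Pi\eta_0=0$. The residue of $\ell_p$ at zero is $\frac1{4\pi}\int\sigma_0(\cdot)\,dr$, which annihilates $\eta_0$. Near $p=0$, therefore,

$$G=a(\nu)\,p^{\gamma-1}\Psi+\text{a holomorphic function of }p .$$

(iii) *The amplitude.* Let ν be purely imaginary with $\gamma\notin\mathbb Z$, so that $\gamma<0$. Equation (14) gives $G\sim C_\beta\,\Gamma(1-\gamma)p^{\gamma-1}$ as $p\downarrow0$. Since $\Psi(0,\nu)=1/\Gamma(\gamma)$, we get $a=\pi C_\beta/\sin\pi\gamma$.

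Now define $R$ by Eq. (23) for all ν. It is holomorphic on the universal cover of $D_b\setminus\{0\}$ and entire in ν. For the imaginary values just considered, it is single valued and regular at zero. Its monodromy is entire in ν, so it vanishes identically. The same argument then applies to its negative Laurent coefficients. This proves Eq. (23).

*From the continuation to the power spectrum.*—Set $A_\beta(\nu)=\Psi(-i\nu,\nu)$. It is holomorphic for $|\mathrm{Re}\,\nu|<r_\beta$ and satisfies Eq. (8). It is even because $\Psi(-p,-\nu)=\Psi(p,\nu)$.

The function Ψ is divisible by $\nu^2$, and so is $R$, by Eq. (23). Hence $\tilde R=R/\sin\pi\gamma$ is holomorphic near $\nu=0$. Since $\Gamma(\gamma)A_\beta=1+O(\nu^2)$, Eq. (23) shows that $H(z)-1/(1-z)$ is bounded near $z=1$ in the cut plane.

For $k\ge1$, the $k$th Taylor coefficient of this difference is $I_k$. Expand Cauchy's contour to the circle $|z|=e^{2\pi Y}$ and the two sides of the cut. The points $z=e^{2\pi y}\pm i0$ correspond to $\nu=-iy\pm0$ and $p=-y\mp i0$. Equation (23) gives the jump

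$$H(z+i0)-H(z-i0)=i\,C_\beta(iy)A_\beta(iy)\,y^{-1-2\kappa y^2}.$$

The circle contributes $O(e^{-2\pi kY})$, and Eq. (12) follows.

In particular $I_k=O(k^{-2})$, so $W(\omega)=\sum_{k\in\mathbb Z}I_ke^{ik\omega}$ is continuous. By Eq. (15), for $0<\nu<1$,

$$W=2\,\mathrm{Re}\,H(e^{i\omega})=\frac{G(-i\nu,\nu)+G(i\nu,-\nu)}{2\pi}.\tag{25}$$

This is real analytic, and it is the Abel sum of the right side of Eq. (3). Insert Eq. (23) and use $(-i\nu)^{\gamma-1}+(i\nu)^{\gamma-1}=2\nu^{\gamma-1}\sin(\pi\gamma/2)$. Then $W$ equals the right side of Eq. (7), with

$$B_\beta(\nu)=\frac{R(-i\nu,\nu)+R(i\nu,-\nu)}{2\pi\sin(\pi\gamma/2)}.$$

This even function is regular at $\nu=0$, and its other poles are removable. Indeed, when γ is an even integer, Eq. (23) gives $R=-\pi C_\beta p^{\gamma-1}\Psi$, which is odd under $(p,\nu)\to(-p,-\nu)$.

To obtain Eq. (9), fix a small $q>0$ and expand in ν the identity

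$$\int_0^\infty e^{-q\lambda}\,\mathbb E\,e^{2\pi i\nu N}d\lambda=\frac{\pi C_\beta}{\sin\pi\gamma}(q-i\nu)^{\gamma-1}\Psi(q-i\nu,\nu)+\tilde R(q-i\nu,\nu).$$

The first term on the right is $q^\gamma$ times a function that is odd under $(q,\nu)\to(-q,-\nu)$. Its coefficient of $\nu^{2j}$ contains only odd powers of $q$, multiplied by powers of $\log q$. The constant term thus comes from $\tilde R(-i\nu,\nu)$ alone, which proves the formula for $b_j$. The case $j=0$ gives $B_\beta(0)=0$, and hence $W(0)=0$.

It remains to identify $W$ with $W_\beta$. With $z=e^{i\omega}$, summation by parts gives

$$(1-z)\sum_{\ell=1}^M(E_\ell-\ell)z^\ell=\sum_{\ell=1}^M(s_{\ell-1}-1)z^\ell-(E_M-M)z^{M+1}.$$

By Fejér's theorem, the mean squares of the two terms on the right, divided by $M$, tend to $W(\omega)$ and $W(0)=0$. So $4\sin^2(\omega/2)S_\beta^{(M)}\to W$ uniformly in ω. This completes the proof of the main result.

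*Random walk representation.*—We adapt the Feynman–Kac argument that Li, Qu, Valkó and Virág [12] gave on the integers. For $0<\nu<1$, the walk $X_t$ has a recurrent jump chain and so does not explode. The weights $w_n$ form its reversible probability law. The generator applied to $|x|$ is supported on two sites, so $\mathbb E_x|X_t|\le|x|+O(t)$ and $Z$ is finite.

Let $F_x(\lambda)=\mathbb Ee^{ix\alpha(\lambda)}$. By Eq. (17),

$$F_{X_t}(\lambda e^{-t})\,\exp\Big(i\lambda\int_0^te^{-s}X_s\,ds\Big)$$

is a bounded martingale. Its first factor tends to one in probability as $t\to\infty$, because $X$ is stationary and $F_x(0+)=1$. With Eq. (18), this gives $\mathbb Ee^{i\omega N(\lambda)}=\mathbb Ee^{i\lambda Z}$.

It follows that $\pi^{-1}\mathrm{Re}\,G(\epsilon+ia-i\nu,\nu)$ is the Poisson integral of the law of $Z$. As $\epsilon\downarrow0$, it converges uniformly for $a$ near zero. So $Z$ has a continuous density there, and Eq. (25) gives Eq. (13).

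*Low-order coefficients.*—Equations (5) and (6) give

$$\Gamma(\gamma)A_\beta=1+(1+\kappa^2)\nu^2+O(\nu^4),\qquad\log C_\beta=-(\gamma_{\rm E}+d_\beta)\gamma+O(\nu^4),$$

where $\gamma_{\rm E}$ is Euler's constant. At β = 2, two more steps of Eq. (4) give $c_3=\frac43\nu^3+O(\nu^5)$ and $c_4=O(\nu^4)$, in agreement with Ref. [14]. In that case

$$\Gamma(\gamma)A_2=1+2\nu^2+\tfrac{16}3\nu^4+O(\nu^6),\qquad\log C_2=-2(1+\gamma_{\rm E})\nu^2-\zeta(3)\nu^4+O(\nu^6).$$

These expansions give all the odd orders in Eqs. (10) and (11). The even orders are $b_1$ and $b_2$.

To find $b_1$, use (a) and Itô's formula, as in Ref. [12]:

$$\mathbb E(2\pi N)^2=\lambda^2+\mathrm{var}\,\alpha+\frac{2\pi^2}3-4\sum_{n\ge1}\frac{\mathbb E\cos n\alpha}{n^2},\qquad\lambda\,\partial_\lambda\mathrm{var}\,\alpha=4\kappa(1-\mathbb E\cos\alpha).$$

By the same reference, $\mathbb Ee^{in\alpha(\lambda)}=\mathbb E_ne^{i\lambda Z}$, where the walk now lives on the integers, starts at $n$ and is absorbed at zero. The Laplace transform of $\mathbb E\cos n\alpha$ is therefore $\chi_n(q)=\mathbb E_n[q/(q^2+Z^2)]$.

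If $t_0$ is the absorption time, then $Z\ge1-e^{-t_0}$, with equality for the direct path $1\to0$. Every other path includes a holding time at $1$ and another at $2$. Hence $\mathbb P_n(Z\le a)=\kappa a\,\delta_{n,1}+O(a^2)$, and $\chi_n(q)\to\frac{\pi\kappa}2\delta_{n,1}$ as $q\downarrow0$, both uniformly in $n$.

The Laplace transform $\hat V$ of $\mathrm{var}\,\alpha$ satisfies $(q\hat V)'=4\kappa(\chi_1-1/q)$, so its constant term is $2\pi\kappa^2$. Thus $\mathrm{fp}[\mathbb E(2\pi N)^2]=2\pi\kappa^2-2\pi\kappa$. This gives $b_1=\kappa(1-\kappa)$ and proves Eq. (10).

To find $b_2$ at β = 2, put $\delta=-2i\nu$ and $f=\log\mathbb Ee^{-\pi\delta N(\lambda)}=\sum_{n\ge1}f_n\delta^n$. Then $f_1=-\lambda/2$, and Eq. (9) reads

$$b_2=\frac{16}\pi\,\mathrm{fp}\Big[f_4-\frac{\lambda f_3}2+\frac{f_2^2}2+\frac{\lambda^2f_2}8+\frac{\lambda^4}{384}\Big].\tag{26}$$

In polar coordinates, the Jimbo–Miwa–Môri–Sato equations for one interval [17] are

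$$\varrho'=\frac{\varrho^2\sin\vartheta}\lambda,\qquad\vartheta'=1-\frac{2\varrho(1-\cos\vartheta)}\lambda,\qquad f''=-\frac{\varrho^2(1-\cos\vartheta)}{2\lambda^2},$$

with $\vartheta(0)=f(0)=0$ and $\varrho(0)=-2f'(0)=(1-e^{-\pi\delta})/\pi$. Let

$$J=\int_\lambda^\infty\frac{\sin t}t\,dt,\qquad L=\int_0^\lambda\frac{1-\cos t}t\,dt .$$

Solving order by order gives $\varrho=\delta-J\delta^2+(J^2+\tau)\delta^3+\cdots$ and $\vartheta=\lambda-2L\delta+\vartheta_2\delta^2+\cdots$. Here $\tau'=-2L\cos\lambda/\lambda$ and $\vartheta_2'=2JL'-4LJ'$. Consequently,

$$\begin{aligned}2f_2&=\lambda J+L+1-\cos\lambda,\\ \lambda^2f_3''&=J(1-\cos\lambda)+L\sin\lambda,\\ -2\lambda^2f_4''&=(3J^2+2\tau)(1-\cos\lambda)+(4JL+\vartheta_2)\sin\lambda+2L^2\cos\lambda.\end{aligned}$$

All these functions have expansions at infinity in the terms $e^{ik\lambda}\lambda^j\log^l\lambda$. For such a function Φ, one has $\mathrm{fp}[\Phi']=-\Phi(0)$ provided no term has $k=j=0$. This holds in each integration by parts below. There Φ is formally odd in λ, with logarithms held fixed, apart from pure oscillations and positive powers that come from integration constants.

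We use Dirichlet's integral and, for $k=1,2$,

$$\int_0^\infty J\,\frac{1-\cos k\lambda}\lambda\,d\lambda=\frac\pi2\log k,\qquad\int_0^\infty L\,\frac{\sin k\lambda}\lambda\,d\lambda=0 .$$

Integration by parts then gives the following finite parts.

| $\varphi$ | $\mathrm{fp}[\varphi]$ | $\varphi$ | $\mathrm{fp}[\varphi]$ |
|---|---|---|---|
| $J^2(1-\cos\lambda)$ | $\frac\pi2(1-\log2)$ | $L^2\cos\lambda$ | $0$ |
| $\tau(1-\cos\lambda)$ | $-\frac\pi2$ | $\lambda J(1-\cos\lambda)$ | $\frac\pi4$ |
| $JL\sin\lambda$ | $\frac\pi4\log2$ | $\lambda L\sin\lambda$ | $-\frac\pi4$ |
| $\vartheta_2\sin\lambda$ | $\frac\pi2\log2$ | $\lambda^2J^2$ | $-\frac\pi3$ |

It follows that

$$\mathrm{fp}[f_4]=\tfrac12\mathrm{fp}[\lambda^2f_4'']=-\frac\pi8,\qquad\mathrm{fp}[\lambda f_3]=\tfrac16\mathrm{fp}[\lambda^3f_3'']=0,\qquad\mathrm{fp}[\lambda^2f_2]=\tfrac1{12}\mathrm{fp}[\lambda^4f_2'']=0 .$$

Two more integrations by parts give

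$$\mathrm{fp}[f_2^2]=\frac14\,\mathrm{fp}\Big[\Big(J+\frac{1-\cos\lambda}\lambda\Big)\big(\lambda^2J+2\lambda-\sin\lambda-\lambda\cos\lambda\big)\Big]=\frac14\,\mathrm{fp}[\lambda^2J^2]=-\frac\pi{12}.$$

Equation (26) now yields $b_2=16(-\frac18-\frac1{24})=-\frac83$, which proves Eq. (11).

*Summary.*—For every β > 0, the power spectrum is governed by the linear equation (21), and its low-frequency behavior by a single pole of rank one. This gives the exact law (7), whose singular part is explicit to all orders. Its expansion converges at every frequency below the Nyquist frequency in all three Dyson classes.

Two limitations remain. For β < 1 we have proved Eq. (7) only for $\omega<\pi\beta$, although analyticity and Eq. (13) hold at all nonzero frequencies. The regular coefficients $b_j$ are given by finite-part integrals, of which we have evaluated $b_1$ for all β and $b_2$ for β = 2. If one could set $Y=\infty$ in Eq. (12) with no remainder, the recursion (4) and the product (6) would determine them all. We leave this question open.
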